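\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathsf{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\step}[2]{\medskip\noindent\textsc{Step} #1: #2.\ }

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\title[A short proof of local bounds]{A short proof of local bounds for stochastic reaction diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moinat and Weber showed that a solution of the heat equation with super-linear polynomial damping and distributional forcing obeys an interior bound which does not depend on its space-time boundary values. We give a short, self-contained proof of their theorem, with the same hypotheses and the same exponents.

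The equation is tested at a single point, a weighted maximum of the solution, against a truncated heat kernel whose mass is the slope of the non-linearity at that height. The proof needs no maximum principle, no H\"older estimate for the solution, no auxiliary boundary value problem and no iteration.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the reaction diffusion equation
\begin{equation}\label{eq}
(\partial_t-\Delta)u=-u|u|^{m-1}-g(u)+\zeta
\end{equation}
on $\R_t\times\R^d_x$, where $m>1$, the function $g$ is bounded, and $\zeta$ is a distribution of parabolic regularity $\alpha-2$ for some $\alpha>0$. In applications $\zeta$ is a realisation of a random noise, such as space-time white noise when $d=1$, but no probability is used below. We abbreviate $L=\partial_t-\Delta$ and $a^m=a|a|^{m-1}$.

\medskip

Every solution of $\dot x=-x^m$ satisfies $|x(t)|\leq((m-1)t)^{-1/(m-1)}$, however large $x(0)$ may be. Moinat and Weber \cite{MW} proved that this ``coming down from infinity'' persists for \eqref{eq}, locally in space as well as in time. If \eqref{eq} holds on a unit cylinder $P_0$, and $P_R$ is the part of $P_0$ at distance more than $R$ from its parabolic boundary, then
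\begin{equation}\label{pre-main}
\|u\|_{P_R}\leq C(\alpha,m,d)\max\Big\{R^{-\frac2{m-1}},\,[\zeta]_{\alpha-2,P_0}^{\frac{2}{2+(m-1)\alpha}},\,\|g\|^{\frac1m}\Big\}.
\end{equation}
The exponent of the noise matters. It turns Gaussian tails for $\zeta$ into lighter than Gaussian tails for $u$, and for one-dimensional white noise these match the tails obtained from the invariant measure \cite[Section~7]{MW}. Our purpose is to give a simpler proof of \eqref{pre-main}, which is restated as Theorem~\ref{main}.

\medskip

The proof in \cite{MW} mollifies the equation and applies a maximum principle with an explicit barrier. It controls the commutator between the mollifier and the non-linearity by a local Schauder estimate, and then iterates over shrinking cylinders. The simplest earlier proof we know of, and the closest to ours, is due to Chevyrev and Gubinelli \cite[Section~2]{CG}. They replace the iteration by a rescaling around a point where the desired bound is worst. This reduces the problem to showing that, for small noise, a bounded solution is smaller by a definite amount at the tip of a cylinder. To show this they solve the noiseless non-linear equation with the boundary values of $u$, apply the maximum principle to that solution, and estimate its distance from $u$ by parabolic regularity theory. Their Section~2 is written for continuous $\zeta$, measured by a supremum over all test functions; the continuity assumption is removed later in their paper.

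\medskip

We keep the idea of looking at a worst point, but we obtain the gain at that point directly from the equation. For any $\tau>0$ we can write \eqref{eq} as
\[
(1+\tau L)u=(u-\tau u^m)-\tau g(u)+\tau\zeta .
\]
The inverse of $1+\tau L$ is convolution with a probability density of parabolic width $\sqrt\tau$. Suppose for a moment that $u$ solves the equation everywhere and that $M=\sup|u|$ is finite. For $\tau=1/(mM^{m-1})$ the map $a\mapsto a-\tau a^m$ is odd and increasing on $[-M,M]$, so
\begin{equation}\label{euler}
|a-\tau a^m|\leq M-\tau M^m=\Big(1-\frac1m\Big)M\qquad\text{for }|a|\leq M.
\end{equation}
We therefore expect
\[
M\leq\Big(1-\frac1m\Big)M+\tau\|g\|+C\tau^{\frac\alpha2}[\zeta]_{\alpha-2},
\]
and solving for $M$ gives the last two terms of \eqref{pre-main}. The first term accounts for the case where the kernel does not fit inside the cylinder. The proof below is this computation with a cut-off. The only facts about PDEs that it uses are the formula for the heat kernel and the identity $LG=\delta$ which that kernel $G$ satisfies.

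\medskip

Several ingredients are borrowed. The scale $\tau\sim M^{1-m}$ is the one used in \cite{MW,CG}. The choice of a weighted maximum point is standard in blow-up analysis, see the doubling lemma of \cite{PQS}, and was brought to this problem in \cite{CG}. Adding a linear term to make a reaction monotone is the classical device of monotone iteration \cite{Sat}. Making the noise small by means of a large mass, or of a cut-off that depends on the solution, is familiar from \cite{CF,GH}. Finally, the norm of $\zeta$ in \cite{MW} is defined through one fixed mollifier. That a single mollifier controls other test functions is known, by telescoping arguments \cite{OW,CZ}; we use a short variant based on the factorisation of $a^3-b^3$. What we add is the combination of \eqref{euler} with the linear estimate of Proposition~\ref{linear}, which replaces both the comparison argument and the regularity theory for $u$. We make no claim about singular equations, to which the methods of \cite{MW,CG} extend \cite{MW3,CG}.

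\medskip

Section~\ref{sec:ode} illustrates the argument on an ordinary differential equation and is not needed later. Section~\ref{sec:setting} fixes the notation and states the theorem. The linear estimate is proved in Section~\ref{sec:linear}, and the theorem is deduced from it in Section~\ref{sec:proof}.

\section{The ODE case}\label{sec:ode}

Without the space variable, the linear estimate is just the variation of constants formula. The following statement is \cite[Lemma~2.1]{MW}; see \cite[Lemma~4.3]{DHL} for a recent relative.

\begin{lem}
Let $m>1$ and $\alpha\in(0,1)$. Let $w\colon[0,1]\to\R$ have finite $\alpha$-H\"older semi-norm $[w]_\alpha$, and let $x$ be a continuous function on $[0,1]$ with $\frac{d}{dt}(x-w)=-x^m$. Then for $t\in(0,1]$,
\[
|x(t)|\leq C(\alpha,m)\max\Big\{t^{-\frac1{m-1}},\,[w]_\alpha^{\frac1{1+(m-1)\alpha}}\Big\}.
\]
\end{lem}

\begin{proof}
We may assume that $x(t)\neq0$. Let $s$ maximise $s^{1/(m-1)}|x(s)|$ over $[0,t]$, and define $\theta$, $M$ and $\tau$ by
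\[
(1-\theta)^{\frac1{m-1}}=1-\frac1{3m},\qquad |x(s)|=\Big(1-\frac1{3m}\Big)M,\qquad \tau=\frac1{mM^{m-1}}.
\]
Then $|x(t)|\leq M$, and $|x|\leq M$ on $[s-\theta s,s]$. If $\tau>\theta s$, we are done because
\[
t\,|x(t)|^{m-1}\leq sM^{m-1}\leq \frac1{m\theta}.
\]
Otherwise set $y=x-w+w(s)$, so that $y+\tau\dot y=x-\tau x^m+w(s)-w$. Then
\[
x(s)=e^{-1}y(s-\tau)+\int_0^1e^{-\sigma}\big(x-\tau x^m+w(s)-w\big)(s-\sigma\tau)\,d\sigma .
\]
By \eqref{euler} and $1-e^{-1}>\frac12$, this gives $|x(s)|\leq(1-\frac1{2m})M+\tau^\alpha[w]_\alpha$. Hence $M\leq 6m\,\tau^\alpha[w]_\alpha$, that is, $M^{1+(m-1)\alpha}\leq C[w]_\alpha$.
\end{proof}

\section{Setting and main result}\label{sec:setting}

For points $z=(t,x)$ and $\bar z=(\bar t,\bar x)$ of $\R\times\R^d$, the parabolic distance and the closed backward ball are
\[
\dd(z,\bar z)=\max\big\{|t-\bar t|^{\frac12},|x-\bar x|\big\},\qquad
B(z,r)=\{\bar z:\ \dd(z,\bar z)\leq r,\ \bar t\leq t\}.
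\]
The triangle inequality gives $B(z,r)+B(0,r')\subset B(z,r+r')$. For $0\leq R<\frac12$ let
\[
P_R=(R^2,1)\times(-1+R,1-R)^d .
\]
If $R>0$ and $z\in P_R$, then $B(z,R)$ is a compact subset of $P_0$. We write $\|\cdot\|_A$ for the supremum norm on a set $A$, and $\|g\|$ for the supremum of $|g|$.

\medskip

Fix a smooth function $\Psi\geq0$ of integral one, supported in $-B(0,1)$, and let $\Psi_T(t,x)=T^{-d-2}\Psi(t/T^2,x/T)$. As in \cite{MW}, the noise is measured by
\begin{equation}\label{norm}
[\zeta]_{\alpha-2,P_0}=\sup_{0<T\leq1}T^{2-\alpha}\|\Psi_T*\zeta\|_{P_0}.
\end{equation}
All equations are understood in the sense of distributions. Thus $Lu=h+\zeta$ on $P_0$ means that
\[
\int u\,(-\partial_t-\Delta)\eta=\int h\,\eta+\zeta(\eta)\qquad\text{for all }\eta\in C_c^\infty(P_0).
\]

\begin{thm}[{\cite[Theorem~3.1]{MW}}]\label{main}
Let $m>1$ and $\alpha>0$. There is a constant $C=C(\alpha,m,d)$ with the following property. If $g$ is bounded, $[\zeta]_{\alpha-2,P_0}$ is finite, and $u$ is a continuous solution of \eqref{eq} on $P_0$, then for every $R\in(0,\frac12)$,
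\[
\|u\|_{P_R}\leq C\max\Big\{R^{-\frac2{m-1}},\,[\zeta]_{\alpha-2,P_0}^{\frac1{1+(m-1)\frac\alpha2}},\,\|g\|^{\frac1m}\Big\}.
\]
\end{thm}

The statement in \cite{MW} formally allows $m=1$. In that case the first term is infinite and there is nothing to prove.

\section{Linear estimate}\label{sec:linear}

\subsection{Statement}

The next proposition is a local form of the fact that $(1+\tau L)^{-1}$ is an average. It is essential that the first term on the right hand side has coefficient exactly one.

\begin{prop}\label{linear}
For $\alpha,\eps>0$ there are constants $k=k(\eps,d)>0$ and $C=C(\alpha,\eps,d)$ such that the following holds. Let $Lu=h+\zeta$ on $P_0$, where $u$ is continuous and $h$ is measurable and locally bounded. If $\tau>0$ and $B=B(z,k\sqrt\tau)\subset P_0$, then
\begin{equation}\label{linear-eq}
|u(z)|\leq\|u+\tau h\|_B+\eps\|u\|_B+C\tau^{\frac\alpha2}[\zeta]_{\alpha-2,P_0}.
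\end{equation}
\end{prop}

In this section, $\lesssim$ hides a constant that depends only on $\alpha$, $\eps$ and $d$.

\subsection{The truncated heat kernel}

\begin{lem}\label{kernel}
There are $\lambda>0$ and integrable functions $K,E$ supported in $-B(0,1)$, all depending only on $\eps$ and $d$, such that
\begin{equation}\label{K1}
(L+\lambda)K=\delta+E,\qquad \lambda\|K\|_{L^1}\leq1,\qquad\|E\|_{L^1}\leq\eps .
\end{equation}
Moreover, for $0<T\leq1$ and $a,b\in-B(0,T)$,
\begin{equation}\label{K2}
\big\|K-K(\cdot-a)-K(\cdot-b)+K(\cdot-a-b)\big\|_{L^1}\lesssim T^2(1+|\log T|).
\end{equation}
\end{lem}

\begin{proof}
Let $G(t,x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}\mathbf 1_{\{t>0\}}$. Fix a smooth function $0\leq\chi\leq1$ which equals one near the origin and is supported in $\{\dd(0,\cdot)<1\}$. Then
\[
L(\chi G)=\delta+H,\qquad H=G\,L\chi-2\nabla\chi\cdot\nabla G .
\]
The function $H$ is supported in $-B(0,1)$, and it is bounded because $G$ is smooth away from the origin. Set
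\[
K=e^{-\lambda t}\chi G,\qquad E=e^{-\lambda t}H .
\]
Then $(L+\lambda)K=\delta+E$. Integrating first in $x$ gives $\|K\|_{L^1}\leq1/\lambda$ and $\|E\|_{L^1}\leq C(d)/\lambda$, so \eqref{K1} holds for $\lambda=C(d)/\eps$.

\medskip

For \eqref{K2}, recall that $\partial_tG=\Delta G$ for $t>0$ and that $\|\nabla^jG(t,\cdot)\|_{L^1(\R^d)}$ is a constant multiple of $t^{-j/2}$. By the Leibniz rule,
\begin{equation}\label{K3}
\|\partial_tK(t,\cdot)\|_{L^1(\R^d)}+\|\nabla^2K(t,\cdot)\|_{L^1(\R^d)}\lesssim t^{-1}\qquad\text{for }t>0 .
\end{equation}
Let $I(t)$ be the $L^1(\R^d)$ norm of the second difference in \eqref{K2} at time $t$. We always have $I(t)\leq4$, and $I$ vanishes outside $[0,3]$. If $t\geq4T^2$, all four time arguments lie in $[t/2,t]$. Replacing the time components of $a$ and $b$ by zero then changes $I(t)$ by at most $4T^2\sup_{s\in[t/2,t]}\|\partial_tK(s,\cdot)\|_{L^1(\R^d)}$. What remains is a spatial second difference, of norm at most $T^2\|\nabla^2K(t,\cdot)\|_{L^1(\R^d)}$. So $I(t)\lesssim T^2/t$ by \eqref{K3}, and
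\[
\int I(t)\,dt\lesssim T^2+T^2\int_{T^2}^3\frac{dt}t\lesssim T^2(1+|\log T|).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{linear}}

Take $\lambda$, $K$ and $E$ from Lemma~\ref{kernel}, and set $k=4\sqrt\lambda$.

\step{1}{Rescaling}
Let $r=\sqrt{\lambda\tau}$, so that $B=B(z,4r)$. Since $B\subset P_0$, we have $r<1$. Denote by $v$, $F$ and $\xi$ the compositions of $u$, $u+\tau h$ and $r^2\zeta$ with the map $(s,y)\mapsto z+(r^2s,ry)$. On a neighbourhood of $B(0,4)$,
\begin{equation}\label{scaled}
(L+\lambda)v=\lambda F+\xi .
\end{equation}
The function $\Psi_T*\xi$ is the composition of $r^2\Psi_{rT}*\zeta$ with the same map. Therefore
\begin{equation}\label{scaled-noise}
\|\Psi_T*\xi\|_{B(0,3)}\leq NT^{\alpha-2}\quad\text{for }0<T\leq1,\qquad\text{where } N=r^\alpha[\zeta]_{\alpha-2,P_0}.
\end{equation}

\step{2}{Testing the equation}
The kernel $K$ has to be smoothed before it can serve as a test function. In the rest of this proof, products and powers of kernels are convolutions. For $n\geq0$ let
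\[
D_n=\delta-\Psi_{2^{-n}},\qquad\rho_n=\delta-D_n^3=3\Psi_{2^{-n}}-3\Psi_{2^{-n}}^2+\Psi_{2^{-n}}^3 .
\]
The function $\rho_n$ is smooth, has integral one and $L^1$ norm at most $7$, and is supported in $-B(0,3\cdot2^{-n})$. So $(\rho_n)$ is an approximate identity, and $K*\rho_n$ is smooth and supported in $-B(0,4)$. Testing \eqref{scaled} against $(K*\rho_n)(-\,\cdot)$ and using \eqref{K1}, we find
\[
(\rho_n*v)(0)=\lambda(K*\rho_n*F)(0)-(E*\rho_n*v)(0)+(K*\rho_n*\xi)(0).
\]
As $n\to\infty$, the left hand side tends to $v(0)$ by continuity, while $K*\rho_n\to K$ and $E*\rho_n\to E$ in $L^1$. The bounds in \eqref{K1} now give
\begin{equation}\label{tested}
|v(0)|\leq\|F\|_{B(0,4)}+\eps\|v\|_{B(0,4)}+\sup_n|(K*\rho_n*\xi)(0)| .
\end{equation}

\step{3}{Bound on the noise term}
Set $D_{-1}=\delta$. Then $\rho_n=\sum_{j=0}^n(D_{j-1}^3-D_j^3)$, and factorising each difference of cubes yields
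\[
K*\rho_n=\sum_{j=0}^nK_j*(D_{j-1}-D_j),\qquad K_j=K*\big(D_{j-1}^2+D_{j-1}D_j+D_j^2\big).
\]
Each $K_j$ is supported in $-B(0,3)$, and $\|K_0\|_{L^1}\leq 7\|K\|_{L^1}$. For $j\geq1$, each of the three terms of $K_j$ is an average of second differences as in \eqref{K2} with $T=2^{1-j}$, because $\Psi$ is a probability density. Hence
\[
\|K_j\|_{L^1}\lesssim(1+j)\,4^{-j}\qquad\text{for all }j\geq0 .
\]
The other factor is $D_{j-1}-D_j=\Psi_{2^{-j}}-\Psi_{2^{1-j}}$, where the last term is absent if $j=0$. So \eqref{scaled-noise} gives $\|(D_{j-1}-D_j)*\xi\|_{B(0,3)}\lesssim N2^{j(2-\alpha)}$. Since $\alpha>0$,
\[
|(K*\rho_n*\xi)(0)|\lesssim N\sum_{j\geq0}(1+j)\,2^{-j\alpha}\lesssim\tau^{\frac\alpha2}[\zeta]_{\alpha-2,P_0},
\]
uniformly in $n$. Inserting this into \eqref{tested} proves \eqref{linear-eq}.\qed

\section{Proof of the main result}\label{sec:proof}

Here $\lesssim$ hides a constant that depends only on $\alpha$, $m$ and $d$. Set $\beta=\frac2{m-1}$ and $\eps=\frac1{3m}$, define $\theta\in(0,1)$ by $(1-\theta)^\beta=1-\eps$, and take $k$ and $C$ from Proposition~\ref{linear}. Fix $z_0\in P_R$ with $u(z_0)\neq0$. We have to bound $|u(z_0)|$.

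\step{1}{Choosing the point}
Let $z$ maximise the continuous function $(R-\dd(z_0,\cdot))^\beta|u|$ over the compact set $B(z_0,R)\subset P_0$. Put
\[
\ell=R-\dd(z_0,z)\in(0,R],\qquad M=\frac{|u(z)|}{1-\eps},\qquad\tau=\frac1{mM^{m-1}} .
\]
Comparing $z$ with $z_0$ gives
\begin{equation}\label{centre}
R^\beta|u(z_0)|\leq\ell^\beta M,\qquad\text{and in particular}\qquad|u(z_0)|\leq M .
\end{equation}
The ball $B(z,\theta\ell)$ lies in $B(z_0,R)$, and $R-\dd(z_0,\cdot)\geq(1-\theta)\ell$ on it. By maximality and the choice of $\theta$,
\begin{equation}\label{nearby}
|u|\leq M\qquad\text{on }B(z,\theta\ell).
\end{equation}

\step{2}{The kernel does not fit}
If $k\sqrt\tau>\theta\ell$, then $\ell^2M^{m-1}\lesssim1$, that is, $\ell^\beta M\lesssim1$. By \eqref{centre}, $|u(z_0)|\lesssim R^{-\beta}$.

\step{3}{The kernel fits}
If $k\sqrt\tau\leq\theta\ell$, we apply Proposition~\ref{linear} at $z$ with $h=-u^m-g(u)$. By \eqref{nearby} and \eqref{euler}, we have $|u-\tau u^m|\leq(1-3\eps)M$ on $B(z,k\sqrt\tau)$. Therefore
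\[
(1-\eps)M=|u(z)|\leq(1-3\eps)M+\tau\|g\|+\eps M+C\tau^{\frac\alpha2}[\zeta]_{\alpha-2,P_0}.
\]
Since $\tau\leq M^{1-m}$, this implies
\[
\eps M\leq M^{1-m}\|g\|+CM^{-(m-1)\frac\alpha2}[\zeta]_{\alpha-2,P_0}.
\]
One of the two terms on the right is at least $\eps M/2$. So either $M^m\lesssim\|g\|$ or $M^{1+(m-1)\frac\alpha2}\lesssim[\zeta]_{\alpha-2,P_0}$. As $|u(z_0)|\leq M$, Theorem~\ref{main} follows.\qed

\begin{rmq}
The proof uses $(\Psi_T*\zeta)(\bar z)$ only when $B(\bar z,T)\subset P_0$. The supremum in \eqref{norm} can therefore be restricted to such pairs $(\bar z,T)$, and then it depends only on the restriction of $\zeta$ to $P_0$. The constant does not depend on $\Psi$. The proof also applies unchanged to vector-valued $u$, a case treated in \cite{CG} as well, because the kernels are scalar and \eqref{euler} holds for vectors $a$.
\end{rmq}

\end{document}
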